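\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Sparse systems with maximal local multiplicity]{Non-degenerate sparse systems with maximal local multiplicity}
\author{Claude}
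\date{Autonomous unpublished manuscript}
\subjclass{14B05, 14Q99, 52B20}

\begin{document}

\begin{abstract}
Take $n$ Laurent polynomials in $n$ variables which involve $n+m+1$ monomials in total. Bihan, Dickenstein and Forsg{\aa}rd bounded the multiplicity of a convenient non-degenerate root in the torus by $(n+m)^n$, and predicted that the true maximum is $\binom{n+m}{n}$. We prove this in every dimension $n$ for all sufficiently large codimensions $m$, with no hypothesis on the position of the exponents. We also prove an inverse theorem: if the multiplicity is within a factor $1-\varepsilon(n)$ of the maximum, then the exponents lie on an affine image of the moment curve. For $n\ge3$ and large $m$ we determine all the systems which attain the maximum. The main tool is a weighted version of Haj\'os' lemma in several variables.
\end{abstract}

\maketitle

\section{Introduction}

A non-zero root of a univariate polynomial with $N$ terms has multiplicity at most $N-1$. This is Haj\'os' lemma~\cite{H}. The extremal polynomials are also known. If the exponents are $t_0,\dots,t_{N-1}$ and the root is $1$, then the coefficients are proportional to the numbers $1/\prod_{l\ne j}(t_j-t_l)$.

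In several variables, let $\A=\{a_0,\dots,a_{N-1}\}\subset\Z^n$ have $N=n+m+1$ points. The number $m$ is called the codimension. Consider a system
\begin{equation}\label{eq:system}
f_k(x)=\sum_{j=0}^{N-1}c_{kj}\,x^{a_j}=0,\qquad k=1,\dots,n,
\end{equation}
with complex coefficients and with an isolated solution in $(\C^*)^n$. After rescaling the variables, this solution is $\one=(1,\dots,1)$. Denote its multiplicity by $\mu$. The problem is to find how large $\mu$ can be in terms of $n$ and $m$.

Gabrielov~\cite{G} proved that $\mu\le 2^{\binom N2}(n+1)^N$. In two variables there are polynomial bounds when one equation has low degree, due to Koiran and Skomra~\cite{KS}, and when one equation is a trinomial, due to Mousseau~\cite{Mo}. Nikitin~\cite{N} gave lower bounds for prescribed planar supports.

Our starting point is the work of Bihan, Dickenstein and Forsg{\aa}rd~\cite{BDF}. They consider systems which are \emph{convenient} and \emph{non-degenerate} at $\one$ (see Definition~\ref{def:basic}). For these, $\mu$ equals the mixed covolume $\kappa$ of the Newton polyhedra of the germs $f_k(x+\one)$, and they prove that $\mu\le(n+m)^n$. They also show that the \emph{cyclic system}
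\begin{equation}\label{eq:cyclic}
\sum_{j=0}^{m+k}(-1)^j\binom{m+k}{j}\,x_1^{j}x_2^{j^2}\cdots x_n^{j^n}=0,\qquad k=1,\dots,n,
\end{equation}
has multiplicity at least $\binom{n+m}{n}$ at $\one$. They conjecture that equality holds for~\eqref{eq:cyclic}, and prove it when $n=2$ or $m=1$. Their main prediction is that $\binom{n+m}{n}$ is the maximum over all convenient non-degenerate systems. For large $m$, it differs from their upper bound by a factor close to $n!$.

We prove the prediction in large codimension and we describe the systems which come close to the maximum. By a \emph{moment curve} we mean a map
\[
\gamma(t)=(h_1(t),\dots,h_n(t)),\qquad h_i\in\C[t],\quad \deg h_i=i.
\]
Such a curve is the image of $(t,t^2,\dots,t^n)$ under an invertible affine map.

\begin{theorem}\label{th:main}
For every $n\ge2$ there are $m_0=m_0(n)$ and $\varepsilon=\varepsilon(n)>0$ with the following property. Let $m\ge m_0$. Assume that $\one$ is an isolated solution of~\eqref{eq:system} and that the system is convenient at $\one$, with mixed covolume $\kappa$.
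\begin{itemize}
\item[(i)] We have $\kappa\le\binom{n+m}{n}$.
\item[(ii)] If $\kappa\ge(1-\varepsilon)\binom{n+m}{n}$ then, after a permutation of the variables, all the exponents which occur in the system lie on a moment curve.
\item[(iii)] Let $n\ge3$. Equality holds in \textup{(i)} if and only if, after permuting the variables and the equations,
\begin{equation}\label{eq:extremal}
a_j=\gamma(t_j),\qquad c_{kj}=\frac{q_k(t_j)}{\prod_{l\ne j}(t_j-t_l)},
\end{equation}
where $\gamma$ is a moment curve, the $t_j$ are distinct and $q_k$ is a polynomial of degree exactly $n-k$. In all other cases,
\[
\kappa\le\Big(1-\frac1{n+m}\Big)\binom{n+m}{n}+O(m^{n-2}).
\]
\end{itemize}
\end{theorem}

Throughout the paper, implied constants depend only on $n$. We show in Proposition~\ref{prop:cyclic}, for all $n$ and $m$, that the cyclic system is convenient and non-degenerate and has multiplicity exactly $\binom{n+m}{n}$, as conjectured in~\cite{BDF}. This gives the following consequence.

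\begin{corollary}\label{cor:main}
For $m\ge m_0(n)$, the maximal multiplicity of a convenient non-degenerate solution in the torus of a system of dimension $n$ and codimension $m$ equals $\binom{n+m}{n}$.
\end{corollary}

Parts (ii) and (iii) are counterparts in large codimension of a theorem in~\cite[Section~8]{BDF}, which says that for $m=1$ the maximal multiplicity forces a cyclic configuration. The number $\binom{n+m}{n}$ also occurs over the reals: Bihan~\cite{B} has recently constructed systems with that many positive solutions.

Our results do not settle the whole problem. For a degenerate system $\mu$ can be larger than $\kappa$, so Theorem~\ref{th:main} does not answer the question in~\cite{KS} of whether $\mu$ is always polynomially bounded. Moreover, the proof needs $m$ to be large, and we have not estimated $m_0(n)$.

\begin{question}
Does Theorem~\ref{th:main}\textup{(i)} hold for every $m\ge1$?
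\end{question}

We close with an outline of the proof. The mixed covolume is a sum of contributions from many weight vectors, and there are two difficulties: to bound one contribution, and to add them up. In Section~\ref{sec:hajos} we treat a single weight. We extend the proof of Haj\'os' lemma by differentiation, taking care that the solution stays isolated at every step. This is where the factor $n!$ is gained, and the argument also identifies the nearly extremal weights. In Section~\ref{sec:diagrams} we show that when $\kappa$ is large, sparsity pushes all vertices of the Newton polyhedra close to the coordinate axes. Then a single weight accounts for almost all of $\kappa$, and it must be close to $(1,2,\dots,n)$. In Section~\ref{sec:support} we turn this approximate statement into an exact one, namely that the exponents lie on a moment curve. In Section~\ref{sec:curve} we compute $\kappa$ for such supports, precisely enough to obtain the exact bound.

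\section{Mixed covolumes and exponential sums}\label{sec:tools}

In this section we fix the notation, recall the relation between multiplicities and mixed covolumes, and record two constraints on the Newton polyhedron of a sparse polynomial.

Let $F$ be a holomorphic germ at $0\in\C^n$. Its \emph{Newton polyhedron} $P(F)$ is the convex hull of the sets $\alpha+\R^n_{\ge0}$, where $z^\alpha$ runs over the monomials in the Taylor series of $F$. For a weight $w\in\R^n_{>0}$, we denote by $\ord_w F$ the least value of $\ip w\alpha$ on these monomials, with $\ord_w0=\infty$. The terms which attain this value make up the \emph{$w$-initial form} of $F$.

\begin{definition}\label{def:basic}
A polyhedron $P=P+\R^n_{\ge0}\subset\R^n_{\geq 0}$ is \emph{convenient} if it meets every coordinate axis. A system of germs $F_1,\dots,F_n$ is \emph{convenient} if each $P(F_k)$ is convenient. A convenient system is \emph{non-degenerate} if, for every $w\in\R^n_{>0}$, its $w$-initial forms have no common zero in $(\C^*)^n$. System~\eqref{eq:system} has one of these properties at $\one$ if the germs $f_k(x+\one)$ have it.
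\end{definition}

The \emph{mixed covolume} of convenient polyhedra $P_1,\dots,P_n$ is
\begin{equation}\label{eq:covol}
\Vol^\circ(P_1,\dots,P_n)=\sum_{\emptyset\ne J\subset\{1,\dots,n\}}(-1)^{n-|J|}\vol\big(\R^n_{\ge0}\setminus P_J\big),
\end{equation}
where $P_J=\sum_{k\in J}P_k$ is the Minkowski sum. It is symmetric and multilinear, it does not increase when a polyhedron is enlarged, and $\Vol^\circ(P,\dots,P)=n!\vol(\R^n_{\ge0}\setminus P)$. For these facts and the next theorem we refer to~\cite{HJS,KK,M} and to the summary in~\cite[Section~2]{BDF}.

\begin{theorem}\label{th:known}
If $F_1,\dots,F_n$ is a convenient system of germs vanishing at the origin, then $\mult_0(F_1,\dots,F_n)\ge\Vol^\circ(P(F_1),\dots,P(F_n))$. Equality holds if the system is non-degenerate.
\end{theorem}

\begin{lemma}\label{lem:test}
Let $P_1,\dots,P_n$ be convenient polyhedra. Let $G_1,\dots,G_n$ be polynomials with an isolated common zero at the origin and with $P(G_k)\subset P_k$. Then $\Vol^\circ(P_1,\dots,P_n)\le\mult_0(G_1,\dots,G_n)$.
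\end{lemma}

\begin{proof}
Add $z_1^R+\dots+z_n^R$ to each $G_k$. For large $R$ the system becomes convenient, the inclusions still hold, and the local ideal is unchanged by Nakayama's lemma. Now use monotonicity and Theorem~\ref{th:known}.
\end{proof}

We will work in logarithmic coordinates. An \emph{exponential sum} is a function $F(z)=\sum_a c_ae^{\ip az}$, where $a$ runs over a finite subset of $\C^n$. Its \emph{frequencies} are the points $a$ with $c_a\ne0$. Note that
\begin{equation}\label{eq:moments}
\partial^\alpha F(0)=\sum_a c_a\,a^\alpha .
\end{equation}
To system~\eqref{eq:system} we associate the sums $F_k(z)=f_k(e^{z_1},\dots,e^{z_n})$. Since $e^{z_i}-1=z_i(1+O(z_i))$, the germs $F_k(z)$ and $f_k(z+\one)$ have the same $w$-initial form for every $w$, and hence the same Newton polyhedron. The multiplicity is also the same. For a convenient system $F=(F_1,\dots,F_n)$ we write
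\[
\kappa(F)=\Vol^\circ(P(F_1),\dots,P(F_n)).
\]
The frequencies of a system are those of all its members.

Part (a) of the next lemma is Haj\'os' lemma. Part (b) is the bound on the cone size of an extremal monomial by the dimension of the space of derivatives, which is familiar in algebraic complexity~\cite{FGS}.

\begin{lemma}\label{lem:sparse}
Let $F\neq0$ be an exponential sum with at most $N$ frequencies.
\begin{itemize}
\item[(a)] If $F$ is not identically zero on the $i$-th axis, then its order on that axis is smaller than the number of distinct $i$-th coordinates of its frequencies. In particular, $(N-1)e_i\in P(F)$.
\item[(b)] Every vertex $\alpha$ of $P(F)$ satisfies $\prod_i(\alpha_i+1)\le N$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from~\eqref{eq:moments} and the Vandermonde determinant. For (b), choose $w\in\R^n_{>0}$ with rationally independent coordinates such that $z^\alpha$ is the $w$-initial monomial of $F$. For $0\le\beta\le\alpha$, the $w$-initial monomial of $\partial^\beta F$ is $z^{\alpha-\beta}$. So these derivatives are linearly independent. They all lie in the span of $N$ exponentials.
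\end{proof}

\section{Bounds for weighted orders of vanishing}\label{sec:hajos}

In this section we fix one weight. We bound the product of the weighted orders of a system in Theorem~\ref{th:hajos}, and we describe the nearly extremal cases in Proposition~\ref{prop:stable}.

\begin{definition}\label{def:real}
A system of germs is \emph{finite} if it generates an ideal of finite colength, that is, if the origin is an isolated common zero or is not a common zero. Let $0<w_1\le\dots\le w_n$. A real vector $(v_1,\dots,v_n)$ is \emph{$(N,w)$-realizable} if there is a finite system of exponential sums $F_1,\dots,F_n$ in $n$ variables, with at most $N$ frequencies, such that $\ord_wF_k\ge v_k$ for all $k$.
\end{definition}

This property does not depend on the order of the entries $v_k$.

\begin{lemma}\label{lem:moves}
Let $0<v_1\le\dots\le v_n$ be $(N,w)$-realizable.
\begin{itemize}
\item[(a)] The vector $(v_1,\dots,v_{n-1},v_n-w_n)$ is $(N-1,w)$-realizable.
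\item[(b)] If $n\ge2$, then $(v_1,\dots,v_{n-1})$ is $(N,(w_1,\dots,w_{n-1}))$-realizable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F_1,\dots,F_n$ be as in Definition~\ref{def:real}. They vanish at the origin, so none of them is identically zero.

(a) Multiplying all the sums by one exponential changes neither the ideal nor the orders. So we may assume that $0$ is a frequency of $F_n$. For $k<n$, choose $b_k\in\C$ such that $0$ is not a frequency of $G_k=F_k-b_kF_n$. Then $\ord_wG_k\ge v_k$, because $v_n\ge v_k$.

The system $G_1,\dots,G_{n-1},F_n$ has an isolated zero at the origin. Hence $G_1=\dots=G_{n-1}=0$ is a germ of a curve, and $F_n$ is non-constant on each of its branches. On each branch, therefore, some partial derivative of $F_n$ is not identically zero. For general $\xi\in\C^n$, the sum $G_n=\sum_i\xi_i\,\partial F_n/\partial z_i$ then vanishes identically on no branch. Thus $G_1,\dots,G_n$ is a finite system. It has lost the frequency $0$, and $\ord_wG_n\ge v_n-w_n$.

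(b) The restrictions of $F_1,\dots,F_n$ to the hyperplane $z_n=0$ generate an ideal of finite colength. So do $n-1$ general linear combinations of them. After row operations, these combinations have the form $F_k+b_kF_n$ with $k<n$. The $k$-th one has weighted order at least $v_k$.
\end{proof}

\begin{theorem}\label{th:hajos}
If $v_1,\dots,v_n$ are positive and $(N,w)$-realizable, then
\[
\frac{v_1\cdots v_n}{w_1\cdots w_n}\le g(n,N):=\binom{N+n-2}{n}.
\]
\end{theorem}

\begin{proof}
We use induction on $n+N$. For $N=1$ there is no positive realizable vector, and $g(n,1)=0$. For $N\ge2$, order the $v_k$ increasingly and write
\[
\frac{v_1\cdots v_n}{w_1\cdots w_n}
=\frac{v_1\cdots v_{n-1}(v_n-w_n)}{w_1\cdots w_n}+\frac{v_1\cdots v_{n-1}}{w_1\cdots w_{n-1}}.
\]
The first term is at most $g(n,N-1)$. This is trivial if $v_n\le w_n$, and otherwise it follows from Lemma~\ref{lem:moves}(a). The second term is at most $g(n-1,N)$, by Lemma~\ref{lem:moves}(b) if $n\geq2$ and because $g(0,N)=1$ if $n=1$. These two bounds add up to $g(n,N)$.
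\end{proof}

For fixed $n$ we have $g(n,N)\sim N^n/n!$. The next example shows that the factor $n!$ is due to the finiteness of the system.

\begin{example}
The sums $F_k=(e^{z_1+\dots+z_n}-1)^{m+k}$, $k=1,\dots,n$, are linearly independent and convenient, and they have $n+m+1$ frequencies. For $w=(1,\dots,1)$ the product of their orders is $n!\binom{n+m}{n}$, and this is also their mixed covolume. They all vanish on a hyperplane.
\end{example}

\begin{proposition}\label{prop:stable}
Fix $n$. Consider a sequence of triples $(N,w,v)$ with $N\to\infty$, where $0<v_1\le\dots\le v_n$ is $(N,w)$-realizable and
\[
\Pi:=\frac{v_1\cdots v_n}{w_1\cdots w_n}\ge(1-o(1))\frac{N^n}{n!}.
\]
Then $v_k/w_k\sim N/k$ for $k=1,\dots,n$.
\end{proposition}

\begin{proof}
Put $\rho=v_n/w_n$. We first show that $\rho\le(1+o(1))N/n$. Otherwise there is $\lambda>1/n$ such that $\rho\ge\lambda N$ along a subsequence. Fix $0<\eta<\min(1,\lambda)$ and put $\ell=\lfloor\eta N\rfloor$, so that $\ell<\rho$.

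Apply Lemma~\ref{lem:moves}(a) $\ell$ times, reordering the entries after each step. After $s<\ell$ steps, the largest entry is at least $(\rho-s)w_n$, which exceeds $w_n$. So the next step keeps all entries positive, and it multiplies their product by at least $1-1/(\rho-s)$. These factors telescope, and Theorem~\ref{th:hajos} gives
\[
\Big(1-\frac\ell\rho\Big)\Pi\le g(n,N-\ell).
\]
Dividing by $N^n/n!$ and passing to the limit, we get $1-\eta/\lambda\le(1-\eta)^n$. As $1/\lambda<n$, this is false for small $\eta$.

It follows that $\Pi/\rho\ge(1-o(1))N^{n-1}/(n-1)!$. On the other hand, $\Pi/\rho\le g(n-1,N)$ by Lemma~\ref{lem:moves}(b) and Theorem~\ref{th:hajos} (or trivially, if $n=1$). This gives $\rho\ge(1-o(1))N/n$, so $\rho\sim N/n$. If $n\ge2$, the vectors $(v_1,\dots,v_{n-1})$ and $(w_1,\dots,w_{n-1})$ satisfy the hypothesis in dimension $n-1$, and we conclude by induction.
\end{proof}

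\section{Newton polyhedra with large mixed covolume}\label{sec:diagrams}

We now show that a mixed covolume of order $N^n$ is measured by a single weight, up to an error of lower order. This allows us to apply the results of Section~\ref{sec:hajos}.

\begin{proposition}\label{prop:oneweight}
Let $F$ be a convenient system of exponential sums which vanish at the origin and have at most $N$ frequencies. Assume that $\kappa(F)\ge N^n/(2\cdot n!)$ and that $N$ is large in terms of $n$. Then there is $w\in\R^n_{>0}$ such that
\[
\kappa(F)\le\frac{\ord_wF_1\cdots\ord_wF_n}{w_1\cdots w_n}+O(N^{n-1}).
\]
\end{proposition}

\begin{proof}
Write $P_k=P(F_k)$ and $B=2n\cdot n!$. Let $\alpha$ be a vertex of $P_k$. We apply Lemma~\ref{lem:test} with $G_k=z^\alpha$ and with $(N-1)$-th powers of general linear forms in the other places. This is allowed by Lemma~\ref{lem:sparse}(a), and it gives $\kappa(F)\le|\alpha|(N-1)^{n-1}$. Hence some coordinate $\alpha_i$ is at least $N/B$. By Lemma~\ref{lem:sparse}(b), all the other coordinates are at most $B$. For large $N$ the index $i$ is unique, and we call it the \emph{type} of $\alpha$.

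The polyhedron $P_k$ has a vertex on each axis, so it has vertices of every type. Let $d_{ki}$ be the least value of $\alpha_i$ over its vertices $\alpha$ of type $i$, and put
\[
Q_k=\operatorname{conv}\{d_{k1}e_1,\dots,d_{kn}e_n\}+\R^n_{\ge0}.
\]
Comparing vertices, we see that $Q_k+B\one\subset P_k\subset Q_k$. Hence $Q_J+nB\one\subset P_J\subset Q_J$ for every non-empty $J$. So each line parallel to $\one$ meets $Q_J\setminus P_J$ in a segment of bounded length. Moreover, $Q_J\setminus P_J\subset[0,nN]^n$ by Lemma~\ref{lem:sparse}(a). This set therefore has volume $O(N^{n-1})$, and~\eqref{eq:covol} gives
\[
\kappa(F)=\Vol^\circ(Q_1,\dots,Q_n)+O(N^{n-1}).
\]

Next we apply Egerv\'ary's duality theorem for the assignment problem~\cite[Chapter~17]{S} to the matrix $(\log d_{ki})$. It yields positive numbers $v_k$, $w_i$ and a permutation $\sigma$ such that
\[
v_k\le d_{ki}w_i\quad\text{for all }k,i,\qquad\text{with equality when }i=\sigma(k).
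\]
Lemma~\ref{lem:test} with $G_k=z_{\sigma(k)}^{d_{k\sigma(k)}}$ gives
\[
\Vol^\circ(Q_1,\dots,Q_n)\le\prod_kd_{k\sigma(k)}=\frac{v_1\cdots v_n}{w_1\cdots w_n}.
\]
Finally, $\ord_wF_k\ge\min_id_{ki}w_i\ge v_k$, because $P_k\subset Q_k$.
\end{proof}

From now on we write $\omega=(1,2,\dots,n)$.

\begin{corollary}\label{cor:omega}
Fix $n$. Consider a sequence of convenient systems $F$ of exponential sums, with at most $N$ frequencies and with an isolated zero at the origin. Assume that $N\to\infty$ and $\kappa(F)\ge(1-o(1))N^n/n!$. Then, after permuting the variables in each system, $\ord_\omega F_k\ge(1-o(1))N$ for all $k$.
\end{corollary}

\begin{proof}
Take $w$ from Proposition~\ref{prop:oneweight} and put $v_k=\ord_wF_k$. After rescaling $w$ and renumbering, we have $1=w_1\le\dots\le w_n$ and $v_1\le\dots\le v_n$. Proposition~\ref{prop:stable} gives $v_k/w_k\sim N/k$, and in particular $v_1\sim N$. Since $F_n$ is convenient, Lemma~\ref{lem:sparse}(a) on the first axis gives $v_n\le N-1$. Therefore $v_k\sim N$ and $w_k\to k$ for every $k$. It remains to note that $\ord_\omega F_k\ge v_k\min_i(i/w_i)$.
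\end{proof}

\section{The support of a sum with high weighted order}\label{sec:support}

In this section we prove that a single exponential sum whose $\omega$-order is close to the number of its terms has all its frequencies on one polynomial curve. The statement is in the spirit of Castelnuovo's lemma, but the proof uses only interpolation in one variable.

\begin{proposition}\label{prop:curve}
Let $F$ be an exponential sum with at most $N$ frequencies which is not identically zero on the first axis. Assume that $\ord_\omega F\ge N-1-e$, where $e\ge0$ is an integer and $N\ge(n+4)(e+1)$. Then there are polynomials $h_i$ with $\deg h_i\le i$ such that every frequency $a$ of $F$ satisfies $a_i=h_i(a_1)$ for $i=2,\dots,n$.
\end{proposition}

\begin{proof}
In this proof $a_i$ denotes the $i$-th coordinate of $a$. Write $F=\sum_{a\in A}c_ae^{\ip az}$ with all $c_a\ne0$, and let $T$ be the set of first coordinates of the points of $A$. By Lemma~\ref{lem:sparse}(a), we have $|T|\ge N-e$. So each fiber of the projection $A\to T$ has at most $e+1$ points, and at most $e$ fibers have more than one point. Let $T_1$ be the set of those $t\in T$ whose fiber is a single point $a(t)$. Then
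\begin{equation}\label{eq:T1}
|T_1|\ge N-2e>2e+n(e+1).
\end{equation}

Put $\pi(x)=\prod_{t\in T}(x-t)$. For a polynomial $g$ in $n$ variables, define a univariate polynomial $q_g$ by
\[
\frac{q_g(x)}{\pi(x)}=\sum_{a\in A}\frac{c_a\,g(a)}{x-a_1}=\sum_{j\ge0}x^{-j-1}\sum_{a\in A}c_a\,g(a)\,a_1^j .
\]
Assume that $g$ has $\omega$-degree at most $\delta$. By~\eqref{eq:moments}, the inner sum vanishes for $j<N-1-e-\delta$. Since $\deg\pi\le N$, we get
\begin{equation}\label{eq:deg}
\deg q_g\le e+\delta .
\end{equation}
Taking residues gives
\begin{equation}\label{eq:res}
q_g(t)=\pi'(t)\sum_{a\in A,\ a_1=t}c_a\,g(a)\qquad\text{for }t\in T.
\end{equation}
Let $q$ be the polynomial $q_g$ for $g=1$. For $t\in T_1$ we then have $q(t)\ne0$ and $q_g(t)=q(t)\,g(a(t))$.

Fix $i\ge2$, and let $p_r$ be the polynomial $q_g$ for $g(a)=a_i^r$. For $r\le e$, the polynomial $p_{r+1}q-p_rp_1$ vanishes on $T_1$. Its degree is at most $2e+n(e+1)$ by~\eqref{eq:deg}, so it is zero by~\eqref{eq:T1}. Thus the rational function $h_i=p_1/q$ satisfies
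\[
q\,h_i^{\,e+1}=p_{e+1}.
\]
As $\deg q\le e$, the function $h_i$ has no finite pole, so it is a polynomial. As $\deg p_{e+1}\le e+i(e+1)$, its degree is at most $i$. Put $\gamma(t)=(t,h_2(t),\dots,h_n(t))$. By construction, $a(t)=\gamma(t)$ for $t\in T_1$.

It remains to treat the other fibers. If $g$ has $\omega$-degree at most $n(e+1)$, then $q_g-q\cdot(g\circ\gamma)$ vanishes on $T_1$ and has degree at most $e+n(e+1)$. Hence
\begin{equation}\label{eq:ident}
q_g=q\cdot(g\circ\gamma).
\end{equation}
Suppose that $b\in A$ and $b\ne\gamma(b_1)$. Choose a product $g$ of at most $e+1$ affine functions which is non-zero at $b$, and which vanishes at $\gamma(b_1)$ and at the other points in the fiber of $b$. Then $q_g(b_1)\ne0$ by~\eqref{eq:res}, while $q_g(b_1)=0$ by~\eqref{eq:ident}. This is a contradiction.
\end{proof}

\section{Systems supported on a moment curve}\label{sec:curve}

In this section we compute the multiplicity of the systems~\eqref{eq:extremal} and estimate the mixed covolume of all other systems supported on a moment curve. We then prove Theorem~\ref{th:main}.

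Define polynomials $H_\nu$ by
\[
\exp(z_1s+\dots+z_ns^n)=\sum_{\nu\ge0}H_\nu(z)s^\nu,\qquad\text{so that}\quad H_\nu(z)=\sum_{\ip\omega\alpha=\nu}\frac{z^\alpha}{\alpha!}.
\]
Let $\gamma=(h_1,\dots,h_n)$ be a moment curve, and let $\lambda_i$ be the leading coefficient of $h_i$. Let $T\subset\C$ have at most $N=n+m+1$ elements, and let
\[
F=\sum_{t\in T}c_t\,e^{\ip{\gamma(t)}z}\ne0 .
\]
Denote by $\nu$ the least integer with $\sum_tc_tt^\nu\ne0$. The polynomial $\gamma(t)^\alpha$ has degree $\ip\omega\alpha$ and leading coefficient $\lambda^\alpha$. So~\eqref{eq:moments} shows that $\ord_\omega F=\nu$, and that the $\omega$-initial form of $F$ is a non-zero multiple of $H_\nu(\lambda_1z_1,\dots,\lambda_nz_n)$. In particular,
\begin{equation}\label{eq:slice}
P(F)\ \text{contains every }\alpha\in\Z^n_{\ge0}\text{ with }\ip\omega\alpha=\ord_\omega F.
\end{equation}
For the cyclic system, this computation appears in~\cite[Section~7]{BDF}.

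Put $\pi(x)=\prod_{t\in T}(x-t)$ and write $c_t=q(t)/\pi'(t)$ with $\deg q<|T|$. Expanding $q(x)/\pi(x)=\sum_tc_t/(x-t)$ at infinity gives
\begin{equation}\label{eq:nu}
\ord_\omega F=|T|-1-\deg q.
\end{equation}
Now let $F_1,\dots,F_n$ be linearly independent sums of this form, numbered so that the orders $\nu_k=\ord_\omega F_k$ are non-decreasing. The polynomials attached to $F_k,\dots,F_n$ are independent, so the first of them has degree at least $n-k$. Therefore
\begin{equation}\label{eq:nuk}
\nu_k\le m+k\qquad\text{for }k=1,\dots,n.
\end{equation}
By~\eqref{eq:nu}, equality holds for all $k$ exactly when $|T|=N$ and the coefficients have the form~\eqref{eq:extremal}.

\subsection{The extremal systems}

The first step in the next proof is a variant of the argument with Newton's identities which shows that consecutive power sums form a regular sequence; see~\cite{CKW}.

\begin{proposition}\label{prop:cyclic}
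Let $n,m\ge1$ and assume that $\nu_k=m+k$ for all $k$. Then the origin is an isolated zero of $F_1,\dots,F_n$ of multiplicity $\binom{n+m}{n}$. If the system is convenient, then it is non-degenerate, and so $\kappa(F)=\binom{n+m}{n}$. All of this applies to the cyclic system~\eqref{eq:cyclic}.
\end{proposition}

\begin{proof}
After rescaling the variables, we may assume that all $\lambda_i$ equal $1$. We claim that the origin is the only common zero of $H_{m+1},\dots,H_{m+n}$. Given a common zero $z$, put $p(s)=\sum_iz_is^i$ and $u(s)=\sum_{\nu\le m}H_\nu(z)s^\nu$. Then $e^p=u+O(s^{m+n+1})$, so $u'-p'u=O(s^{m+n})$. This polynomial has degree less than $m+n$, hence $u'=p'u$. Since $u\ne0$, comparing degrees gives $p'=0$, that is, $z=0$.

Thus the map $(F_1,\dots,F_n)$ is semi-quasihomogeneous. Its multiplicity is the product of the degrees $m+k$ divided by the product of the weights~\cite[Section~12]{AGV}, which is $\binom{n+m}{n}$.

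To check non-degeneracy, let $w\in\R^n_{>0}$, and let $I$ be the set of indices at which $w_i/i$ is minimal. Whenever the restriction of $H_{m+k}$ to the coordinate subspace $\C^I$ is non-zero, it is proportional to the $w$-initial form of $F_k$. Suppose that the $w$-initial forms have a common zero in $(\C^*)^n$. Replacing its coordinates outside $I$ by $0$, we obtain a non-zero common zero of all the $H_{m+k}$. This contradicts the claim.

Finally, the $k$-th equation of~\eqref{eq:cyclic} has $\nu_k=m+k$, because its coefficients are those of the finite difference of order $m+k$. It is convenient because, for each $i$, the numbers $j^i$ with $j\ge0$ are distinct.
\end{proof}

\subsection{The other systems}

For other values of the $\nu_k$, the forms $H_{\nu_k}$ may vanish together on a coordinate subspace, and then $\kappa(F)$ can exceed $\nu_1\cdots\nu_n/n!$. We show that the excess is small.

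\begin{proposition}\label{prop:error}
Let $n\ge3$. Assume that $F_1,\dots,F_n$ is convenient and that $\nu_k\ge N/2$ for all $k$. Then
\[
\kappa(F)=\frac{\nu_1\cdots\nu_n}{n!}+O(N^{n-2}).
\]
\end{proposition}

\begin{proof}
We first claim that there is $B=B(n)$ with the following property. Let $\beta\in\R^n_{\ge0}$ have at most one coordinate smaller than $B$, and assume that $\nu=\ip\omega\beta$ is an integer. Then $\beta$ is a convex combination of points $\alpha\in\Z^n_{\ge0}$ with $\ip\omega\alpha=\nu$.

Indeed, choose $i$ such that $\beta_j\ge B$ for all $j\ne i$, and fix one index $j\ne i$. Moving in the direction $e_i-(i/j)e_j$, we write $\beta$ as a convex combination of two points of the same $\omega$-weight, with $i$-th coordinates $\lfloor\beta_i\rfloor$ and $\lfloor\beta_i\rfloor+1$. Their other coordinates are at least $B-n$. Each of these points lies in an affine space
\[
\{\alpha\in\R^n:\ \alpha_i=b,\ \ip\omega\alpha=\nu\},\qquad b\in\Z_{\ge0}.
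\]
Since $n\ge3$, the elements of $\{1,\dots,n\}\setminus\{i\}$ have greatest common divisor $1$. So this affine space contains integer points, and they form a translate of a lattice of rank $n-2$ which depends only on $n$ and $i$. Each of the two points therefore lies in a parallelepiped of bounded diameter, whose vertices are integer points of its affine space. If $B$ is large enough, these vertices are non-negative. This proves the claim.

Put $S(\nu)=\{\beta\in\R^n_{\ge0}:\ip\omega\beta\ge\nu\}$ and $P_k=P(F_k)$. For non-empty $J$, put $\nu_J=\sum_{k\in J}\nu_k$. Then $P_J\subset S(\nu_J)=\sum_{k\in J}S(\nu_k)$. Let $\beta\in S(\nu_J)\setminus P_J$. By Lemma~\ref{lem:sparse}(a) we have $\beta\in[0,nN]^n$, so $\ip\omega\beta\le n^3N$. The points $\beta^{(k)}=\nu_k\beta/\ip\omega\beta$ satisfy
\[
\ip\omega{\beta^{(k)}}=\nu_k,\qquad \beta^{(k)}\ge\frac{\beta}{2n^3},\qquad\sum_{k\in J}\beta^{(k)}\le\beta ,
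\]
where the inequalities are coordinatewise. Suppose that at most one coordinate of $\beta$ is smaller than $2n^3B$. Then the claim and~\eqref{eq:slice} give $\beta^{(k)}\in P_k$, and so $\beta\in P_J$, a contradiction.

Hence every point of $S(\nu_J)\setminus P_J$ has two coordinates smaller than $2n^3B$, and this set has volume $O(N^{n-2})$. By~\eqref{eq:covol},
\[
\kappa(F)=\Vol^\circ(S(\nu_1),\dots,S(\nu_n))+O(N^{n-2}).
\]
By multilinearity, the main term equals $\nu_1\cdots\nu_n/n!$.
\end{proof}

In the plane we use a direct argument.

\begin{proposition}\label{prop:plane}
Let $n=2$. If $F_1,F_2$ is convenient and vanishes at the origin, then $\kappa(F)\le\binom{m+2}{2}$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:test} together with~\eqref{eq:slice} and~\eqref{eq:nuk}. Assume first that some $\nu_k$ is even, and let $l$ be the other index. Taking $G_k=z_2^{\nu_k/2}$ and $G_l=z_1^{\nu_l}$ gives $\kappa(F)\le\nu_1\nu_2/2\le\binom{m+2}{2}$.

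Assume now that $\nu_1$ and $\nu_2$ are odd. Let $d\le m+2$ be the order of $F_2$ on the second axis. Taking $G_1=z_1z_2^{(\nu_1-1)/2}$ and $G_2=z_1^{\nu_2}+z_2^d$ gives
\[
\kappa(F)\le d+\nu_2(\nu_1-1)/2.
\]
If $\nu_1<\nu_2$, then $\nu_1\le m$, and the right side is at most $(m+2)(m+1)/2$.

If $\nu_1=\nu_2$, then both are at most $m+1$. The two sums cannot both have order $m+2=N-1$ on the second axis. Otherwise the frequencies would have $N$ distinct second coordinates, and both coefficient vectors would lie in the one-dimensional kernel of a Vandermonde matrix. After exchanging $F_1$ and $F_2$ if necessary, we thus have $d\le m+1$. The right side is again at most $(m+1)(m+2)/2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:main}}

Let $F$ be the system of exponential sums associated to~\eqref{eq:system}, so that $\kappa=\kappa(F)$. Since the origin is an isolated zero, $F_1,\dots,F_n$ are linearly independent. Their frequencies do not lie in an affine hyperplane, for if $\ip a\xi$ were constant on them with $\xi\ne0$, then all the $F_k$ would vanish on the line $\C\xi$.

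We claim that there are $\varepsilon>0$ and $m_1$ such that every system with $m\ge m_1$ and $\kappa\ge(1-\varepsilon)\binom{n+m}{n}$ has the following property:
\begin{itemize}
\item[$(*)$] after a permutation of the variables, the frequencies lie on a moment curve and $\ord_\omega F_k\ge N/2$ for all $k$.
\end{itemize}
Otherwise there is a sequence of systems which fail $(*)$, with $N\to\infty$ and $\kappa\ge(1-o(1))N^n/n!$. Permute the variables as in Corollary~\ref{cor:omega} and put
\[
e=N-1-\min_k\ord_\omega F_k .
\]
Then $e=o(N)$, and $e\ge0$ by Lemma~\ref{lem:sparse}(a). A general linear combination of $F_1,\dots,F_n$ involves all the frequencies of the system, is not identically zero on the first axis, and has $\omega$-order at least $N-1-e$. For large $N$, Proposition~\ref{prop:curve} places the frequencies on a curve $(t,h_2(t),\dots,h_n(t))$ with $\deg h_i\le i$. As they do not lie in a hyperplane, the polynomials $1,t,h_2,\dots,h_n$ are linearly independent, which forces $\deg h_i=i$. So $(*)$ holds for large $N$. This contradiction proves the claim, and with it part (ii).

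A system with $\kappa<(1-\varepsilon)\binom{n+m}{n}$ satisfies (i) strictly, and for large $m$ it also satisfies the inequality in (iii). So consider a system with property $(*)$. If $n=2$, then (i) is Proposition~\ref{prop:plane}.

Let $n\ge3$, and number the equations so that~\eqref{eq:nuk} holds. If $\nu_k=m+k$ for all $k$, then the system has the form~\eqref{eq:extremal}. Conversely, every convenient system of that form has $\kappa=\binom{n+m}{n}$, by Proposition~\ref{prop:cyclic}. If instead $\nu_k\le m+k-1$ for some $k$, then Proposition~\ref{prop:error} gives
\[
\kappa=\frac{\nu_1\cdots\nu_n}{n!}+O(m^{n-2})\le\Big(1-\frac1{n+m}\Big)\binom{n+m}{n}+O(m^{n-2}).
\]
The loss $\binom{n+m}{n}/(n+m)$ is at least $m^{n-1}/n!$, which exceeds the error term for large $m$. Hence $\kappa<\binom{n+m}{n}$ in this case. This proves (i) and (iii). \qed

\end{document}
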